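\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cay}{\mathrm{Cay}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\x}{\tilde{\chi}}
\newcommand{\E}{\mathcal{E}}

\title{A Short Proof of the Aldous-Type Theorem\\ for Conjugacy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a conjugacy class of the symmetric group $S_n$. Parzanchevski and Puder proved that, once $n$ is large, the largest non-trivial eigenvalue of $\cay(S_n,\Sigma)$ comes from one of eight explicit irreducible representations. Their argument rests on the character bounds of Larsen and Shalev and on computer-assisted dimension estimates. We prove their theorem using only textbook facts about representations of $S_n$. The main step is an inequality, obtained by comparing two traces, which bounds an arbitrary normalized character in terms of the characters of two-row Young diagrams.
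\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $\Sigma\subseteq G$ be closed under inversion. The spectrum of the Cayley graph $\cay(G,\Sigma)$ is the union of the spectra of the matrices $\rho(\Sigma)=\sum_{g\in\Sigma}\rho(g)$, where $\rho$ ranges over the irreducible representations (irreps) of $G$. For $G=S_n$ we set aside the trivial and sign representations and put
\[
\lambda(S_n,\Sigma)=\max_{\rho\neq\triv,\sgn}\lambda_1(\rho(\Sigma)),
\]
where $\lambda_1$ denotes the largest eigenvalue. We identify irreps of $S_n$ with Young diagrams, and write $\rho^t=\sgn\otimes\rho$ for the transposed diagram.

Aldous' spectral gap conjecture, now a theorem of Caputo, Liggett and Richthammer \cite{CLR}, says that for a set of transpositions this maximum is attained at the standard irrep $\std=(n-1,1)$. For a conjugacy class, $\std$ does not always suffice. Parzanchevski and Puder showed that the following eight irreps do:
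\[
\E_n=\left\{\begin{array}{lllll}
(n-1,1), & (n-2,2), & (n-3,3), & (n-3,2,1), & (n-4,4),\\
(n-1,1)^t, & (n-2,2)^t, & (n-2,1,1)^t & &
\end{array}\right\}.
\]

\begin{thm}[{\cite[Theorem 1.7]{PP}}]\label{thm:main}
There is an $N_0$ such that every conjugacy class $\Sigma$ of $S_n$, with $n\ge N_0$, satisfies
\[
\lambda(S_n,\Sigma)=\max_{\rho\in\E_n}\lambda_1(\rho(\Sigma)).
\]
\end{thm}

The difficulty is to control all irreps at once. In \cite{PP} this is done with the bounds of Larsen and Shalev \cite{LS}, whose proof uses the Murnaghan--Nakayama rule and an analysis of ``virtual degrees''. These bounds are combined with two lower bounds on dimensions, whose base cases are checked by computer. What remains is a comparison of finitely many families of characters, for which \cite{PP} tabulates the outcome and omits the details.

The purpose of this paper is to give a short and complete proof of Theorem \ref{thm:main}. Write $\chi_\rho$ for the character of $\rho$, $d_\rho$ for its dimension, and $\x_\rho=\chi_\rho/d_\rho$. Say that $\rho$ has \emph{depth} $k$ if the longer of its first row and first column has $n-k$ blocks. Thus $\triv$ and $\sgn$ are the irreps of depth $0$. The Larsen--Shalev theorem and both dimension bounds are replaced by the following estimate, which we prove in about a page.

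\begin{thm}\label{thm:bound}
There is an absolute constant $C$ with the following property. If $n\ge2$, $\sigma\in S_n$ has at most two fixed points, and $\rho$ is an irrep of depth $k$, then
\[
|\x_\rho(\sigma)|\le\binom{n}{k}^{-\frac12+\frac{C}{\sqrt{\log n}}}.
\]
\end{thm}

The idea is to take the trace of the square of the class average of $\sigma$ in a representation induced from $S_{n-k}\times S_k$. This trace is a sum of squares, one of which is $\x_\rho(\sigma)^2$. It is also bounded by a multiple of the same trace for the action on $k$-subsets, and there it is enough to count $\sigma$-invariant sets. The argument is the same for all shapes $\rho$.

Stronger bounds than Theorem \ref{thm:bound} are known \cite{LS,TT,OTT}, so the contribution here is the proof. Playing a trace against the multiplicity of an eigenvalue is a well-known device, associated with Sarnak and Xue \cite{SX}. Products of two random conjugates, and the removal of the first row of a diagram, both appear in the character estimates of M\"uller and Schlage-Puchta \cite{MSP}. We have not found the resulting inequality, Lemma \ref{lem:trace}, in the literature.

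The deduction of Theorem \ref{thm:main} keeps the plan of \cite{PP}. From there we take the division according to the number of fixed points, the branching argument that reduces to exactly two fixed points, and the use of character polynomials in bounded depth. We condense these steps and carry out the final comparison in full.

\begin{rem}
The constants in our proof are computable, but the resulting $N_0$ is very large. The conjecture in \cite{PP} that $N_0=17$ works is not addressed here.
\end{rem}

Section \ref{sec:single} contains the proofs of Theorems \ref{thm:bound} and \ref{thm:main}. In Section \ref{sec:normal} we recover the approximate version for normal sets given in \cite{PP}. Beyond basic character theory we use Pieri's rule, the branching rule, the hook length formula and Frobenius' character formula. Each is recalled where it is needed, and all can be found in \cite[Lecture 4 and Appendix A]{FH}.

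\section{A Single Conjugacy Class}\label{sec:single}

Let $\Sigma$ be the conjugacy class of $\sigma\in S_n$. By Schur's lemma $\rho(\Sigma)$ is a scalar, and taking traces gives
\begin{equation}\label{eq:scalar}
\rho(\Sigma)=|\Sigma|\cdot\x_\rho(\sigma)\cdot I.
\end{equation}
The characters of $S_n$ are real, and $\x_{\rho^t}=\sgn\cdot\x_\rho$. Let $c_i=c_i(\sigma)$ be the number of $i$-cycles of $\sigma$, so that $\x_{\std}(\sigma)=\frac{c_1-1}{n-1}$. By \eqref{eq:scalar}, Theorem \ref{thm:main} follows from the next two statements, which correspond to \cite[Propositions 2.3 and 2.4]{PP}.

\begin{prop}\label{prop:many}
For $n$ large, if $c_1(\sigma)\ge2$ then $|\x_\rho(\sigma)|\le\x_{\std}(\sigma)$ for all $\rho\ne\triv,\sgn$.
\end{prop}

\begin{prop}\label{prop:few}
For $n$ large, if $c_1(\sigma)\le1$ then $\x_\rho(\sigma)\le\max_{\nu\in\E_n}\x_\nu(\sigma)$ for all $\rho\ne\triv,\sgn$.
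\end{prop}

We first prove Theorem \ref{thm:bound}, and then take the two propositions in turn. All $O(\cdot)$ and $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in $\sigma$ and $\rho$. We write $(n-k,\mu)$ for the diagram with first row of length $n-k$ and the diagram $\mu\vdash k$ below it.

\subsection{A character bound}

The key lemma holds for every permutation. At the identity it is the familiar inequality $d_\rho\le\binom nk d_\mu$.

\begin{lem}\label{lem:trace}
For every diagram $\rho=(n-k,\mu)$ and every $\sigma\in S_n$,
\[
\frac{d_\rho}{d_\mu}\,\x_\rho(\sigma)^2\le\sum_{i=0}^{\min(k,n-k)}\frac{\chi_{(n-i,i)}(\sigma)^2}{d_{(n-i,i)}}.
\]
\end{lem}

\begin{proof}
Let $P\in\mathbb R[S_n]$ be the average of the conjugates of $\sigma$. By \eqref{eq:scalar}, each irreducible summand $\nu$ of a representation contributes $d_\nu\x_\nu(\sigma)^2\ge0$ to the trace of $P^2$. Consider
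\[
V=\mathrm{Ind}_{S_{n-k}\times S_k}^{S_n}(\triv\otimes\mu),\qquad
W=\mathrm{Ind}_{S_{n-k}\times S_k}^{S_n}(\triv\otimes\triv),
\]
so that $W$ is the permutation representation on $k$-subsets. By Pieri's rule, $V$ is the direct sum of the diagrams obtained from $\mu$ by adding $n-k$ blocks, no two in one column. One of these is $\rho$. By the same rule,
\begin{equation}\label{eq:young}
W=\bigoplus_{i=0}^{\min(k,n-k)}(n-i,i).
\end{equation}
For $\tau\in S_n$, the formula for an induced character gives
\[
\chi_V(\tau)=\sum_{|A|=k,\ \tau A=A}\chi_\mu(\tau|_A)\le d_\mu\,\chi_W(\tau).
\]
Since $P^2$ is a convex combination of permutations, we get
\[
d_\rho\,\x_\rho(\sigma)^2\le\tr_V(P^2)\le d_\mu\,\tr_W(P^2).
\]
By \eqref{eq:young}, $\tr_W(P^2)$ is the sum in the statement.
\end{proof}

We now estimate the two sides of this inequality, beginning with the right.

\begin{lem}\label{lem:tworow}
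If $c_1(\sigma)\le2$ and $0\le i\le n/2$, then $\chi_{(n-i,i)}(\sigma)^2\le16(i+1)^3\,d_{(n-i,i)}$.
\end{lem}

\begin{proof}
By \eqref{eq:young}, $\chi_{(n-i,i)}(\sigma)$ is the number of $\sigma$-invariant sets of size $i$ minus the number of those of size $i-1$. Such a set consists of some fixed points, chosen in at most $4$ ways, and of $j\le i/2$ non-trivial cycles, chosen among at most $h=\lfloor n/2\rfloor$. As $\binom hj^2\le\binom{2h}{2j}\le\binom ni$, we obtain
\[
|\chi_{(n-i,i)}(\sigma)|\le4(i+1)\binom ni^{1/2}.
\]
On the other hand, $d_{(n-i,i)}=\binom ni-\binom n{i-1}=\frac{n-2i+1}{n-i+1}\binom ni\ge\frac1{i+1}\binom ni$.
\end{proof}

For the left side we use a standard identity, \eqref{eq:hook} below (see, e.g., the appendix of \cite{Et}). Much finer estimates of hook products are given in \cite{TT}.

\begin{lem}\label{lem:hook}
Every diagram $\rho=(n-k,\mu)$ satisfies $d_\rho/d_\mu\ge\binom nk\, e^{-2\sqrt{k(1+\log n)}}$.
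\end{lem}

\begin{proof}
The hook length formula says that $n!/d_\rho$ is the product of the hook lengths of $\rho$. Put $a=n-k$, and let $b_j\ge0$ be the length of the $j$th column of $\mu$. The hooks below the first row are those of $\mu$, and the $j$th hook in the first row has length $a-j+1+b_j$. Hence
\begin{equation}\label{eq:hook}
\frac{d_\rho}{d_\mu}=\binom nk\prod_{j=1}^{a}\Bigl(1+\frac{b_j}{a-j+1}\Bigr)^{-1}.
\end{equation}
For $y\ge0$ we have $1+y\le(1+\sqrt y)^2\le e^{2\sqrt y}$. Since $\sum_j b_j=k$, the Cauchy--Schwarz inequality gives
\[
\sum_{j=1}^a\sqrt{\frac{b_j}{a-j+1}}\le\sqrt{k\Bigl(1+\frac12+\dots+\frac1a\Bigr)}\le\sqrt{k(1+\log n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We may assume that $k\ge1$ and, after transposing, that $\rho=(n-k,\mu)$. The three lemmas give
\[
\binom nk\x_\rho(\sigma)^2\le16(k+1)^4\,e^{2\sqrt{k(1+\log n)}}\le e^{C'\sqrt{k\log n}}
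\]
for an absolute constant $C'$. The diagram $\rho$ fits in a square of side $n-k$, so
\begin{equation}\label{eq:square}
k\le n-\sqrt n.
\end{equation}
Thus $s=\lfloor\sqrt k\rfloor$ satisfies $s\le\sqrt n$ and $s\le k\le n-s$, and
\[
\binom nk\ge\binom ns\ge\Bigl(\frac ns\Bigr)^{s}\ge n^{s/2}\ge n^{\sqrt k/4}.
\]
Therefore $e^{C'\sqrt{k\log n}}\le\binom nk^{4C'/\sqrt{\log n}}$, and the theorem holds with $C=2C'$.
\end{proof}

\begin{cor}\label{cor:depth}
Fix $j\ge1$. If $c_1(\sigma)\le2$ and $\rho$ has depth at least $j$, then $|\x_\rho(\sigma)|\le n^{-j/2+o(1)}$.
\end{cor}

\begin{proof}
For $n\ge j^2$, the depth $k$ lies between $j$ and $n-j$ by \eqref{eq:square}. So $\binom nk\ge\binom nj=n^{j-o(1)}$.
\end{proof}

\subsection{The case $c_1(\sigma)\ge2$}

From here on we also need some characters of small depth. They are given by a classical generating function (cf.\ \cite[\S I.7, Example 14]{Mac}), whose derivation we recall. As usual, $e_i$, $p_i$ and $s_\mu$ denote the elementary, power sum and Schur symmetric functions.

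\begin{lem}\label{lem:frob}
For $\mu\vdash k$ and $n\ge2k$, the value $\chi_{(n-k,\mu)}(\sigma)$ is the coefficient of $s_\mu$ in
\[
\Phi=(1-e_1+e_2-\cdots)\prod_{i\ge1}(1+p_i)^{c_i}.
\]
\end{lem}

\begin{proof}
By Frobenius' formula, this value is the coefficient of $y_0^{n}y_1^{\mu_1+k-1}y_2^{\mu_2+k-2}\cdots y_k^{\mu_k}$ in
\[
\prod_{0\le i<j\le k}(y_i-y_j)\prod_{i\ge1}(y_0^i+\dots+y_k^i)^{c_i}.
\]
This polynomial is homogeneous, so we may set $y_0=1$. It becomes $\Phi(y_1,\dots,y_k)$ times the Vandermonde determinant of $y_1,\dots,y_k$. The coefficient of $y_1^{\mu_1+k-1}\cdots y_k^{\mu_k}$ in that product is the coefficient of $s_\mu$ in $\Phi$.
\end{proof}

For $c_1=0,1,2$, the factor $(1-e_1+e_2-\cdots)(1+p_1)^{c_1}$ begins, respectively, with
\begin{equation}\label{eq:start}
1-s_1+s_{11}-s_{111}+\cdots,\qquad 1-s_2+s_{21}-\cdots,\qquad 1+s_1-s_2+\cdots.
\end{equation}
Multiplying by $1+c_2p_2+c_3p_3+\cdots$, and using $p_2=s_2-s_{11}$, $s_1p_2=s_3-s_{111}$ and $p_3=s_3-s_{21}+s_{111}$, we obtain the characters in Table \ref{tab}. The dimensions come from \eqref{eq:hook}. We abbreviate $x_\mu=\x_{(n-|\mu|,\mu)}(\sigma)$, so that, for instance, $x_{21}=\x_{(n-3,2,1)}(\sigma)$.

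\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\rho$ & $d_\rho$ & $c_1=0$ & $c_1=1$ & $c_1=2$\\
\hline\hline
$(n-1,1)$ & $n-1$ & $-1$ & $0$ & $1$\\
$(n-2,2)$ & $n(n-3)/2$ & $c_2$ & $c_2-1$ & $c_2-1$\\
$(n-2,1,1)$ & $(n-1)(n-2)/2$ & $1-c_2$ & $-c_2$ & $-c_2$\\
$(n-3,3)$ & $n(n-1)(n-5)/6$ & $c_3-c_2$ & $c_3$ & \\
$(n-3,2,1)$ & $n(n-2)(n-4)/3$ & $-c_3$ & $1-c_3$ & \\
$(n-3,1,1,1)$ & $(n-1)(n-2)(n-3)/6$ & $c_3+c_2-1$ & $c_3$ & \\
\hline
\end{tabular}
\caption{The values of $\chi_\rho(\sigma)$ used in the proof. Among the irreps of depth $3$, the smallest dimension is that of $(n-3,3)$.}\label{tab}
\end{table}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Suppose first that $c_1=2$, so that $\x_{\std}(\sigma)=\frac1{n-1}$ and $c_2\le\frac{n-2}2$. For $n\ge6$, Table \ref{tab} gives $|x_2|\le\frac{n-4}{n(n-3)}<\frac1{n-1}$ and $|x_{11}|\le\frac1{n-1}$. Irreps of depth at least $3$ have normalized character $o(1/n)$, by Corollary \ref{cor:depth}. So there is an $N\ge5$ such that the proposition holds whenever $c_1=2$ and $n\ge N$.

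Now let $n\ge N$, and let $\sigma\in S_n$ move exactly $s\le n-2$ points. We may assume $s>0$. Put $r=\max(s+2,N)$. For $r\le m\le n$, regard $\sigma$ as an element of $S_m$ by deleting fixed points, and let $M_m$ be the maximum of $|\x_\nu(\sigma)|$ over the irreps $\nu$ of $S_m$ of positive depth. The two irreps of depth $1$ contribute $g_m=1-\frac s{m-1}$, which increases with $m$.

The branching rule says that the restriction of $\nu$ to $S_{m-1}$ is the sum of the diagrams $\nu'$ obtained by removing one block. So for $m>r$, the value $\x_\nu(\sigma)$ is a convex combination of the values $\x_{\nu'}(\sigma)$. If $\nu$ has depth at least $2$, then every $\nu'$ has positive depth. Hence $M_m\le\max(g_m,M_{m-1})$, and by induction
\[
M_n\le\max(g_n,M_r).
\]
It remains to show that $M_r\le g_n$. If $r=s+2$, then $M_r=g_r\le g_n$ by the first paragraph. Otherwise $r=N$ and $s<N$. In an irrep of $S_N$ of positive depth, no permutation other than the identity acts as a scalar: the permutations that do so form a normal subgroup, and if it contained $A_N$ then the image of $S_N$ would be abelian. As $S_N$ is finite, it follows that $M_N\le\theta$ for some $\theta<1$ depending only on $N$. For large $n$ we have $g_n>1-\frac N{n-1}\ge\theta$.
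\end{proof}

\subsection{The case $c_1(\sigma)\le1$}

\begin{lem}\label{lem:small}
Let $c_1(\sigma)\le1$.
\begin{enumerate}
\item[(a)] If $\rho$ has depth at least $4$, then $|\x_\rho(\sigma)|=o\bigl((1+c_2)\,n^{-2}\bigr)$.
\item[(b)] If $\rho$ has depth at least $5$ and $c_2\le1$, then $|\x_\rho(\sigma)|=o(n^{-3})$.
\end{enumerate}
\end{lem}

\begin{proof}
Corollary \ref{cor:depth} gives (a) in depth at least $5$ and (b) in depth at least $7$. In the remaining cases we may take $\rho=(n-k,\mu)$ with $k\le6$. Then \eqref{eq:hook} gives
\begin{equation}\label{eq:dim}
d_\rho=(1+o(1))\,d_\mu\, n^k/k!.
\end{equation}
By Lemma \ref{lem:frob}, $\chi_\rho(\sigma)$ is a linear combination, with coefficients depending only on $\mu$, of the products $\prod_i\binom{c_i}{m_i}$ with $\sum_i im_i\le k$. For $k=4$ these products are $O(n+c_2^2)$, so $\x_\rho(\sigma)=O((1+c_2)n^{-3})$. For $k=5,6$ and $c_2\le1$ they are $O(n^{\lfloor k/3\rfloor})$, so $\x_\rho(\sigma)=O(n^{-4})$.
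\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:few}]
Let $n$ be large and let $\varepsilon=\sgn(\sigma)$. We must show that no irrep of positive depth has normalized character above
\[
F=\max\{x_1,\ \varepsilon x_1,\ x_2,\ \varepsilon x_2,\ \varepsilon x_{11},\ x_3,\ x_{21},\ x_4\}.
\]
The values of depth $1$, $2$ or $3$ missing from this list are $x_{11}$, $\varepsilon x_3$, $\varepsilon x_{21}$, $x_{111}$ and $\varepsilon x_{111}$. We read them from Table \ref{tab}.

\medskip\noindent\emph{Case 1: $c_1=0$ and $\sigma$ is odd.}
Here $F\ge\varepsilon x_1=\frac1{n-1}$. This exceeds $x_{11}\le\frac2{(n-1)(n-2)}$ and, by Corollary \ref{cor:depth}, all values of depth at least $3$.

\medskip\noindent\emph{Case 2: $c_1=0$ and $\sigma$ is even.}
Here $F\ge\max(x_2,x_{11})\ge(1+c_2)n^{-2}$, so Lemma \ref{lem:small}(a) covers depth at least $4$. As $\varepsilon=1$, only $x_{111}$ is left. If $c_2=0$, then $x_{111}\le x_3$. If $c_2\ge1$, then $\sigma$, being even, has at least two cycles of even length, and so $3c_3\le n-4$. Thus $3(c_3+c_2-1)\le(n-3)c_2$, and
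\[
x_{111}\le\frac{2c_2}{(n-1)(n-2)}\le\frac{2c_2}{n(n-3)}=x_2.
\]

\medskip\noindent\emph{Case 3: $c_1=1$.}
Each of $x_{11}$, $-x_3$, $-x_{21}$ and $\pm x_{111}$ is at most $x_3$, which settles depth at most $3$. If $c_2\ge2$, then $F\ge x_2\ge\frac12(1+c_2)n^{-2}$. If $c_2\le1$ and $\sigma$ is odd, then $F\ge\max(-x_2,-x_{11})\ge2n^{-2}$. In both situations Lemma \ref{lem:small}(a) covers depth at least $4$.

Finally, let $c_2\le1$ and let $\sigma$ be even. Then $F\ge3n^{-3}$, as shown by $x_{21}$ if $c_3=0$ and by $x_3$ if $c_3\ge1$. So Lemma \ref{lem:small}(b) covers depth at least $5$. For depth $4$, note that the middle series in \eqref{eq:start} has no term of degree $1$. Therefore $c_3$ does not appear in the degree $4$ part of $\Phi$, and this part equals
\[
c_4p_4=c_4\,(s_4-s_{31}+s_{211}-s_{1111})
\]
plus Schur functions with bounded coefficients. By \eqref{eq:dim}, the values $x_{31}$, $x_{22}$ and $x_{1111}$ are bounded above by $O(n^{-4})$, and
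\[
x_{211}\le\frac{n/4+O(1)}{(1+o(1))\,n^4/8}=(2+o(1))\,n^{-3}<F.
\]
The only other value of depth $4$ is $x_4$, which is on the list.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Arbitrary Normal Sets}\label{sec:normal}

Let $\Sigma=\sum_\sigma\alpha_\sigma\sigma\in\mathbb R[S_n]$ have non-negative coefficients that are constant on conjugacy classes. Put $|\Sigma|=\sum_\sigma\alpha_\sigma$, and define $\lambda(S_n,\Sigma)$ as before. The analogue of Theorem \ref{thm:main} fails in this generality \cite[Theorem 1.9]{PP}, but $\std$ still determines the spectral gap asymptotically. This too now follows without the Larsen--Shalev bounds.

\begin{cor}[{\cite[Theorem 1.10]{PP}}]
Uniformly over all such $\Sigma$,
\[
|\Sigma|-\lambda(S_n,\Sigma)\ge(1-o(1))\bigl(|\Sigma|-\lambda_1(\std(\Sigma))\bigr).
\]
\end{cor}

\begin{proof}
For $\rho\ne\triv,\sgn$ and every $\sigma\in S_n$ we have
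\[
1-\x_\rho(\sigma)\ge(1-o(1))\bigl(1-\x_{\std}(\sigma)\bigr).
\]
For $c_1\ge2$ this follows from Proposition \ref{prop:many}. For $c_1\le1$, both normalized characters are $o(1)$ by Corollary \ref{cor:depth}. Multiply by $\alpha_\sigma$, sum over $\sigma$, and use \eqref{eq:scalar}.
\end{proof}

\end{document}
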